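\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\title[The range of the Bramson correction]{The range of the Bramson correction for monostable equations with nonlocal diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

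\begin{document}

\begin{abstract}
We determine which logarithmic corrections can occur in monostable equations with compactly supported nonlocal diffusion.
There is an equation in which a step spreads like $c_*t-\frac{\alpha}{\lambda_*}\log t+\cO(1)$ if and only if $\alpha\in[0,1)\cup\{\frac32\}$.
In place of the KPP hypothesis, we give a necessary and sufficient condition for Bramson's value $\frac32$.
We also locate the front to constant order in critical equations with an arbitrary one-sided kernel and power-like absorption.
\end{abstract}

\maketitle

\section{Introduction}

We consider the invasion problem
\begin{equation}\label{eq:main}
\partial_tu=\mu\,(J*u-u)+f(u)\quad\text{in }\R_+\times\R,\qquad u(0,\cdot)=\one_{\R_-},
\end{equation}
with jump rate $\mu>0$, jump law $J$, and monostable reaction $f$.
The solution takes values in $[0,1]$ and is nonincreasing in $x$.
We measure its progress by
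\[
\sigma_\theta(t)\coloneqq\sup\{x\in\R\mid u(t,x)\ge\theta\},\qquad\theta\in(0,1).
\]
The linearization about $0$ singles out a speed $c_*$ and a decay rate $\lambda_*$, recalled below.
We say that \eqref{eq:main} has \emph{coefficient} $\alpha\in\R$ if, for every $\theta\in(0,1)$,
\begin{equation}\label{eq:law}
\sigma_\theta(t)=c_*t-\frac{\alpha}{\lambda_*}\log t+\cO_\theta(1)\quad\text{as }t\to\infty.
\end{equation}

Bramson \cite{B78,B83} found the coefficient $\frac32$ in the classical Fisher--KPP equation, and the same value governs branching random walks \cite{ABR,Aid}.
Graham \cite{Graham} proved \eqref{eq:law} with $\alpha=\frac32$ for every regular equation \eqref{eq:main} that obeys the KPP condition
\begin{equation}\label{eq:KPP}
f(s)\le f'(0)s\quad\text{for all }s\in[0,1].
\end{equation}
Convergence to a traveling wave has since been obtained for KPP reactions, by Roquejoffre \cite{Roq} for smooth even kernels and in \cite{BFRZ,Hu} on lattices.

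When the diffusion is the Laplacian, the picture without \eqref{eq:KPP} is rigid.
Giletti \cite{Gil} showed that a front moving at the linear speed has coefficient $\frac32$ or, up to an error $o(\log t)$, coefficient $\frac12$.
The second case occurs when the wave decays like a pure exponential.
See \cite{AS,AHR} for sharper results under structural assumptions.
Wu, Xiao, and Zhou \cite{WXZ} relate the same decay to the onset of nonlinear speed selection in nonlocal equations.
Other coefficients are known to arise from reactions that are singular at $0$ \cite{BH} or from initial data with tails \cite{B83,AGX}.
One might therefore expect that $\frac32$ and $\frac12$ are the only possibilities in \eqref{eq:law}.
We show that this is false, and we find all the possibilities.

Our standing hypotheses are those of \cite{Graham}, with the KPP condition reduced to $f'(0)>0$.
\begin{enumerate}[leftmargin=5em,itemsep=.5ex]
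\item[(F1)] $f\in C^1([0,1])$, and $f'$ is $\gamma$-H\"older near $0$ for some $\gamma\in(0,1)$.
\item[(F2)] $f(0)=f(1)=0$, $f>0$ on $(0,1)$, and $r\coloneqq f'(0)>0$.
\item[(J)] $J$ is a Borel probability measure on $[-1,1]$ with $J(\{0\})=0$.
\end{enumerate}
The linear speed is
\begin{equation}\label{eq:speed}
c_*\coloneqq\inf_{\lambda>0}\frac1\lambda\Big[\mu\int(\e^{\lambda y}-1)\,J(\dd y)+r\Big].
\end{equation}
As in \cite{Graham}, the equation is \emph{regular} if $J(\R_+)>0$ or $r<\mu$.
Exactly in this case, the infimum is attained, at a unique $\lambda_*>0$.
Since $J$ need not be symmetric, $c_*$ may have either sign or vanish.

\begin{definition}
Consider a regular equation.
A \emph{front} is a nonincreasing function $U$ with $U(-\infty)=1$ and $U(+\infty)=0$ such that $U(x-c_*t)$ solves the equation in \eqref{eq:main}.
It is \emph{steep} if $\e^{\lambda_*x}U(x)$ is bounded.
The equation is \emph{pulled} if it has a front but no steep front, and \emph{borderline} if it has a steep front.
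\end{definition}

When $c_*=0$, fronts can be discontinuous and need not be unique up to translation \cite{CDM}.
Our first result holds for every kernel and every speed.

\begin{theorem}\label{thm:reg}
Let $(\mu,J,f)$ be regular.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The equation has coefficient $\frac32$ if and only if it is pulled. This is the case whenever \eqref{eq:KPP} holds.
\item If the equation is borderline, there is $\alpha<1$ such that for every $\theta\in(0,1)$ and all large $t$,
\[
c_*t-\frac\alpha{\lambda_*}\log t-C_\theta\le\sigma_\theta(t)\le c_*t+C_\theta.
\]
\item If the equation has no front, then \eqref{eq:law} fails for every $\alpha\in\R$.
\end{enumerate}
\end{theorem}

Part (i) contains the main theorem of \cite{Graham}.
Our main result is that nothing in (ii) can be improved: borderline equations fill the whole interval $[0,1)$.

\begin{theorem}\label{thm:range}
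A real number $\alpha$ is the coefficient of some regular equation if and only if
\[
\alpha\in[0,1)\cup\big\{\tfrac32\big\}.
\]
Each $\alpha\in[0,1)$ occurs with $c_*=0$, $f\in C^{1,1}([0,1])$, and $f'(1)<0$.
For $\alpha\in(0,\frac12]$, the law $J$ can be given a smooth density.
For $\alpha\in\{0\}\cup(\frac12,1)$, it can be supported on $\{\pm1\}$.
\end{theorem}

\begin{remark}
Two mechanisms are involved.
On a lattice, a retreating front can pause at each site and then drop to the next, which gives $\alpha>\frac12$.
With a smooth kernel, a jump in the front opens into a layer that slows the retreat, which gives $\alpha<\frac12$.
In these examples, $\alpha$ is determined by the explicit equations \eqref{eq:tau} and \eqref{eq:alpha}, respectively.
We do not know whether every borderline equation has a coefficient, and we do not study the $\cO(1)$ term in \eqref{eq:law}.
\end{remark}

Finally, we go beyond regular equations.
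If $J(\R_+)=0$ and $r>\mu$, then $\sigma_\theta$ is bounded, since $\one_{\R_-}$ is a supersolution and its small multiples are subsolutions; compare \cite{Graham}.
In the \emph{critical} case $r=\mu$, Graham found the shift for $J=\delta_{-1}$ and $f(s)=\mu(s-s^p)$.
Critical branching random walks were studied by Bramson \cite{Bmin} and Dekking and Host \cite{DH}.
We obtain a formula for every kernel.

\begin{theorem}\label{thm:crit}
Suppose that $J(\R_+)=0$ and $\mu s-f(s)\asymp s^p$ on $[0,1]$ for some $p>1$.
Let $G(y)\coloneqq J([-y,0))$ and
\[
\Lambda(n)\coloneqq\inf\Big\{y_1+\dots+y_n\;\Big|\;y_k\in(0,1],\ \sum_{k=1}^np^{-k}\log\frac1{G(y_k)}\le1\Big\}.
\]
Then $\sigma_\theta(t)=-\Lambda(\lfloor\log_p\log t\rfloor)+\cO_\theta(1)$ as $t\to\infty$, for every $\theta\in(0,1)$.
\end{theorem}

For $J=\delta_{-1}$ we have $\Lambda(n)=n$, which is the shift in \cite{Graham}.

Section~\ref{sec:reg} contains the proof of Theorem~\ref{thm:reg}, which gives the necessity in Theorem~\ref{thm:range} and the value $\frac32$.
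The remaining values are constructed in Sections~\ref{sec:lattice} and~\ref{sec:smooth}.
Section~\ref{sec:irreg} treats critical equations, and the appendix solves a linear problem needed in Section~\ref{sec:smooth}.

\section{Regular equations}\label{sec:reg}

\subsection{Proof outline}

As in \cite{HNRR,Graham}, we compare the leading edge with a heat equation on a half-line.
Our barriers are explicit and self-similar, in the spirit of \cite{NRR,Gil}.
Without \eqref{eq:KPP}, the supersolution is valid only where it is small, so $u$ could overtake it from behind.
We show that if this keeps happening, then a steep front exists.
Conversely, a steep front can be attached to a subsolution with a smaller delay.

We first collect the tools.
Below, $C$ and $\kappa$ denote large and small positive constants.
Extend $f$ to $\R$ by its tangent lines at $0$ and $1$, and put $F(s)\coloneqq f(s)-rs$.
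Then $|F'(s)|\le C|s|^\gamma$ on $\R$.
Write
\[
\cN w\coloneqq\partial_tw-\mu(J*w-w)-f(w).
\]

We use the comparison principle in the following form.
Let $w_1,w_2$ be locally bounded Borel functions on $[t_0,t_1]\times\R$, Lipschitz in $t$ for each $x$.
Suppose that $w_1-w_2$ is bounded above and is nonpositive at time $t_0$.
If, for each $x$, we have $\cN w_1\le\cN w_2$ at almost every time when $w_1>w_2$, then $w_1\le w_2$.
The same holds on a region $\{x\ge b(t)\}$ with $b$ continuous, provided $w_1\le w_2$ on the strip $b(t)-1\le x\le b(t)$.
Both statements follow from Gr\"onwall's inequality for the supremum of $(w_1-w_2)_+$.

In particular, a subsolution that is initially at most $1$, and nonpositive on a right ray, stays below a space-time translate of $u$.
A supersolution that is initially nonnegative, and at least $1$ on a left ray, stays above such a translate.

A \emph{monotone solution} is a solution of $\cN w=0$ with values in $[0,1]$ that is nonincreasing in $x$.
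These are uniformly Lipschitz in $t$.
By Helly's theorem and dominated convergence, any sequence of them has a subsequence converging pointwise to a monotone solution.
We write $S_t$ for the solution operator.

\begin{lemma}\label{lem:levels}
Suppose that $m(t+T)-m(t)$ is bounded as $t\to\infty$ for each $T$, and that $u(t,m(t))\ge\delta>0$ for large $t$.
Then $\sigma_\theta(t)\ge m(t)-C_\theta$ for every $\theta\in(0,1)$ and all large $t$.
\end{lemma}

\begin{proof}
As $x\to-\infty$, $S_T(\delta\one_{\R_-})(x)$ tends to the value at time $T$ of the solution of $\dot s=f(s)$ with $s(0)=\delta$.
This exceeds $\theta$ for large $T$.
Hence $u(t+T,m(t)-C)\ge\theta$.
\end{proof}

We now abbreviate $c=c_*$ and $\lambda=\lambda_*$.
By \eqref{eq:speed},
\begin{equation}\label{eq:double}
c\lambda=\mu\int(\e^{\lambda y}-1)\,J(\dd y)+r,\qquad c=\mu\int y\e^{\lambda y}\,J(\dd y).
\end{equation}
Define
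\[
\cL v\coloneqq\mu\int\e^{\lambda y}[v(x-y)-v(x)]\,J(\dd y)+c\,\partial_xv,\qquad D\coloneqq\frac\mu2\int y^2\e^{\lambda y}\,J(\dd y).
\]
Consider a frame $m(t)$ with $\dot m=c-\nu(t)/\lambda$.
If $w(t,m(t)+x)=\e^{-\lambda x}v(t,x)$, then
\begin{equation}\label{eq:tilt}
\e^{\lambda x}\cN w=\cM_\nu v-\e^{\lambda x}F(\e^{-\lambda x}v),\qquad
\cM_\nu v\coloneqq\partial_tv-\cL v-\nu v+\frac\nu\lambda\partial_xv.
\end{equation}
The frame $m_\alpha(t)\coloneqq ct-\frac\alpha\lambda\log t$ corresponds to $\nu=\alpha/t$.

Let $\xi\coloneqq x/\sqrt{Dt}$ and $\cB_\alpha\Phi\coloneqq\Phi''+\frac\xi2\Phi'+\alpha\Phi$.
Suppose that $\Phi$ and its first three derivatives are $\cO((1+|\xi|)\e^{-\xi})$ on $[-1,\infty)$.
Taylor's formula and \eqref{eq:double} give
\begin{equation}\label{eq:ss}
\cM_{\alpha/t}\big[t^\beta\Phi(\xi)\big]=-t^{\beta-1}\Big[\cB_{\alpha-\beta}\Phi+\cO\big(t^{-1/2}(1+|\xi|)\e^{-\xi}\big)\Big]
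\end{equation}
for $x\ge-1$ and large $t$.
We write $H\succ0$ if $H$ is continuous and $H\ge\kappa(1+\xi)\e^{-\xi}$ on $[0,\infty)$.
Such a bound persists slightly to the left of $0$, so it covers $x\ge-1$ when $t$ is large.

Fix $\eps>0$ with $2\eps\le\gamma\lambda$ and $\e^{2\eps}\le\frac32$; we may decrease it when needed.
By strict convexity of the exponential,
\begin{equation}\label{eq:exp}
\cM_{\alpha/t}\,\e^{-\eps x}\le-\kappa\e^{-\eps x}\quad\text{for large }t.
\end{equation}
Both \eqref{eq:ss} and \eqref{eq:exp} remain true if the coefficient $\nu/\lambda$ of $\partial_x$ is replaced by any quantity $\cO(1/t)$.
The exponential absorbs the nonlinearity.
Indeed, suppose that
\begin{equation}\label{eq:absorb}
|z|\le C(3+x)\quad\text{and}\quad\pm\cM_{\alpha/t}z\ge\kappa\e^{-\eps x}\quad\text{for }x\ge-1.
\end{equation}
By \eqref{eq:tilt}, $\delta\e^{-\lambda x}z$ is then a supersolution ($+$) or subsolution ($-$) on $x\ge-1$ in the frame $m_\alpha$, for all $\delta\le\delta_0(C,\kappa)$.

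Our basic barriers are
\[
z^\pm(t,x)\coloneqq x\Big[\e^{-\xi^2/4}\mp t^{-1/4}\big(A\e^{-\xi^2/4}-\e^{-\xi}\big)\Big].
\]
We have $\cB_1(\xi\e^{-\xi^2/4})=0$, and for a large constant $A\ge1$,
\[
\cB_{5/4}\big(A\xi\e^{-\xi^2/4}-\xi\e^{-\xi}\big)=\tfrac A4\xi\e^{-\xi^2/4}+\big(\tfrac12\xi^2-\tfrac{11}4\xi+2\big)\e^{-\xi}\succ0.
\]
Thus $\pm\cM_{3/(2t)}z^\pm\ge0$ for $x\ge-1$ and large $t$.
Set
\[
\underline z\coloneqq z^-+\tfrac14\e^{-\eps x}.
\]
For large $t$, this function satisfies \eqref{eq:absorb} with the lower sign and $\alpha=\frac32$.
It is negative on $[-2,-1]$ and, at each time, on a right ray.
It converges locally uniformly to $x+\frac14\e^{-\eps x}$.
Comparison on $x\ge-1$ and Lemma~\ref{lem:levels} now show that every regular equation satisfies
\begin{equation}\label{eq:lower}
\sigma_\theta(t)\ge m_{3/2}(t)-C_\theta\quad\text{for large }t.
\end{equation}

\subsection{Fronts}

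A front satisfies
\begin{equation}\label{eq:front}
cU'+\mu(J*U-U)+f(U)=0
\end{equation}
at every point.
If $c\ne0$ it is $C^1$, and if $c=0$ the first term is absent.

\begin{lemma}\label{lem:tail}
Every front $U$ is positive and decays exponentially at $+\infty$.
The function $V\coloneqq\e^{\lambda x}U$ satisfies $\liminf_{x\to\infty}V>0$, and either $V$ is bounded or $V(+\infty)=\infty$.
\end{lemma}

\begin{proof}
Suppose $U$ vanishes on a maximal open ray $(x_0,\infty)$.
Then $J*U=0$ there, which forces $J(\R_+)=0$, and so $c<0$.
But then the inequality $U(x-ct)\ge\e^{-\mu t}U(x)$ shows that $U>0$, a contradiction.

Next, we integrate \eqref{eq:front}, as in \cite{CC}.
For large $x$ and any $L>0$,
\[
\tfrac r2LU(x+L)\le\int_x^\infty f(U)\le CU(x-1).
\]
Taking $L$ large gives exponential decay.
After decreasing $\eps$, we have $U^\gamma=\cO(\e^{-2\eps x})$.
Hence $(\cL+q)V=0$ with $q\coloneqq F(U)/U=\cO(\e^{-2\eps x})$.

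Let $\varphi\coloneqq1-\e^{-\eps x}$.
For large $a$, we have $(\cL+q)\varphi\le-\kappa\e^{-\eps x}$ on $[a,\infty)$.
This gives a maximum principle on each $[a,b]$: a bounded subsolution $v$ of $\cL+q$ that is nonpositive on $[a-1,a]\cup[b,b+1]$ is nonpositive on $[a,b]$.
For otherwise $M\coloneqq\sup v/\varphi>0$, and $M\varphi-v\ge0$ is a uniformly strict supersolution with infimum zero.
This is impossible at a minimum point or, when $c=0$, along a minimizing sequence.

Since $U$ is monotone, comparison with a multiple of $\varphi$ gives $V\le C[V(a-1)+V(b)]$ on $[a,b]$.
Thus $V$ is bounded unless it tends to infinity.
Also, $1+\e^{-\eps x}-2x/b$ is a subsolution on $[a,b]$ if $a$ is large, and it is nonpositive beyond $b$.
So $V$ dominates a multiple of it, with a positive factor independent of $b$.
We conclude by letting $b\to\infty$.
\end{proof}

We also need to control the region behind a front $U$.
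Since $f'(1)\le0$, we can choose $x_0$ with
\begin{equation}\label{eq:x0}
f'\le r/2\quad\text{on }[U(x_0),\infty).
\end{equation}
By \eqref{eq:double}, $U(x)+M\e^{-rt/2-\lambda x}$ is a supersolution on $x\le x_0$ in the frame $ct$, for any $M\ge0$.
Suppose that a monotone solution satisfies $w(t,ct+x)\le U(x)$ for $x\ge x_0$ and $t\in[t_0,t_1]$.
Then the bound
\begin{equation}\label{eq:rear}
w(t,ct+x)\le U(x)+M\e^{-r(t-t_0)/2}\e^{-\lambda x}\quad\text{for all }x\in\R
\end{equation}
holds on $[t_0,t_1]$ as soon as it holds at $t_0$.

\begin{proposition}\label{prop:Liouville}
Let the equation be pulled, and let $w$ be a monotone solution on $\R_-\times\R$ with $w(t,ct+x)\le C\e^{-\lambda x}$.
Then $w\equiv0$.
\end{proposition}

\begin{proof}
Take a front $U$.
By Lemma~\ref{lem:tail}, $\e^{\lambda x}U\to\infty$, so $w(t,ct+x)\le U(x)$ on some ray $x\ge x_0$.
Translating $U$ to the right preserves this and lets us assume \eqref{eq:x0}.
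Now \eqref{eq:rear} with $t_0\to-\infty$ gives
\[
\Psi(x)\coloneqq\sup_{t<0}w(t,ct+x)\le U(x)\quad\text{on }\R.
\]
Let $\Psi_s\coloneqq(S_s\Psi)(\cdot+cs)$.
Since $w(t)=S_sw(t-s)$, we have $\Psi\le\Psi_s$.
Hence $\Psi_s$ is nondecreasing in $s$, and it converges to some $\Psi_\infty\le U$ for which $\Psi_\infty(x-ct)$ is a solution.

For large $a$ and any $M>0$, the function $M\e^{-\lambda x}(1-\e^{-\eps x})$ is a supersolution in the frame $ct$ at those $x\ge a$ where it is below $U$.
For large $M$, it exceeds $\Psi$ on $[a,\infty)$ and $1$ on $[a-1,a]$.
So it bounds every $\Psi_s$ on $[a,\infty)$.
If $w\not\equiv0$, then $\Psi_\infty(-\infty)$ is a positive zero of $f$, and hence equals $1$.
Thus $\Psi_\infty$ is a steep front, a contradiction.
\end{proof}

\subsection{An upper bound for pulled equations}

For $\eta\in(0,\frac14]$, let
\[
z_\eta(t,x)\coloneqq\eta z^+(t,x+3/\eta)-\e^{-\eps x}.
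\]
There is $t_\eta$ such that the following hold for $t\ge t_\eta$ and $x\ge-1$.
First, $z_\eta\le3+\eta x$, and \eqref{eq:absorb} holds with the upper sign, $\alpha=\frac32$, and constants independent of $\eta$.
Second, $z_\eta\ge1$ for $x\le t^{1/3}$.
Third, $z_\eta\ge0$ for $x\ge t^{1/3}$, because $t^{-1/4}\e^{-\xi}$ dominates $\e^{-\eps x}$ there.
Fix $\delta\in(0,1)$, independent of $\eta$, for which $\delta\e^{-\lambda x}z_\eta$ is a supersolution.

Write $m=m_{3/2}$.
For large $s$, define
\[
\tau\coloneqq\inf\{t\ge t_\eta\mid u(t-t_\eta,m(t)+s-1)>\delta\}.
\]
Note that $\tau\to\infty$ as $s\to\infty$.
By monotonicity and comparison on $x\ge0$,
\begin{equation}\label{eq:until}
u(t-t_\eta,m(t)+s+x)\le\delta(3+\eta x)\e^{-\lambda x}\quad\text{for }x\ge0,\ t_\eta\le t<\tau.
\end{equation}
If $\tau=\infty$ for some $\eta$ and some large $s$, this gives $\sigma_\theta\le m+C_\theta$.

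Otherwise, choose $\eta_n\to0$, and then $s_n$ so large that $\tau_n-t_{\eta_n}\to\infty$.
A subsequence of
\[
u\big(\tau_n-t_{\eta_n}+t,\ m(\tau_n)+s_n+x\big)
\]
converges to a monotone solution $w$, defined for all times.
By monotonicity in $x$ and continuity in $t$, we have $w(0,-2)\ge\delta$.
By \eqref{eq:until}, $w(t,ct+x)\le3\delta\e^{-\lambda x}$ for $t<0<x$.
This contradicts Proposition~\ref{prop:Liouville}.
In view of \eqref{eq:lower}, pulled equations have coefficient $\frac32$.

\subsection{A lower bound for borderline equations}

Let $U$ be steep.
By Lemma~\ref{lem:tail}, there are $V_\pm>0$ with $V_-\le\e^{\lambda x}U\le V_+$ on $[-1,\infty)$.
Set
\[
\Phi(\xi)\coloneqq(\xi+\eta)\e^{-\xi^2/4}-\eta^2\e^{-\xi}.
\]
We fix $\eta>0$ so small that $6\eta\e^\lambda V_+\le V_-$ and
\[
\cB_1\Phi=\tfrac\eta2\e^{-\xi^2/4}+\eta^2\big(\tfrac\xi2-2\big)\e^{-\xi}\succ0.
\]
Then $\cB_\alpha\Phi\succ0$ for some $\alpha\in(0,1)$.
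We work in the frame $m_\alpha$.
By \eqref{eq:ss}--\eqref{eq:absorb},
\[
w_2\coloneqq\delta\e^{-\lambda x}\big[\Phi(\xi)+\eta\e^{-\eps x}\big]
\]
is a subsolution on $x\ge0$ for small $\delta$ and large $t$.
The bracket is at most $3\eta$ on $[-1,0]$, and at least $\frac12$ for $|x-\sqrt{Dt}|\le1$.

Define $s\ge0$ by $V_-\e^{-\lambda(s+1)}=3\eta\delta$, and let
\[
w_1\coloneqq U\big(x+s+\{m_\alpha(t)-ct\}\big),
\]
where braces denote the fractional part.
This is an exact solution except at a discrete set of times, at which it jumps down.
For $x\ge-1$, we have $3\eta\delta\le\e^{\lambda x}w_1\le\delta/2$.
Hence $w_1\ge w_2$ on $[-1,0]$, and $w_1\le w_2$ for $|x-\sqrt{Dt}|\le1$.

Let $\underline w$ equal $w_1$ for $x\le0$, $\max\{w_1,w_2\}$ for $0\le x\le\sqrt{Dt}$, and $w_2$ beyond.
At each point, $\underline w$ agrees with one of the two subsolutions and dominates it within distance $1$.
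So $\underline w$ is a subsolution between its downward jumps.
At a large initial time, it is at most $1$ and is negative on a right ray.
Since $\underline w\ge3\eta\delta$ at $x=0$, Lemma~\ref{lem:levels} yields $\sigma_\theta\ge m_\alpha-C_\theta$.

\subsection{An upper bound for borderline equations}

The initial step need not lie below any translate of the steep front $U$.
However, the excess behind the front decays exponentially, while the deficit ahead of it decays only polynomially.

Choose $x_0$ as in \eqref{eq:x0}.
For large $s$, put
\[
d(t,x)\coloneqq U(x)-u(t,ct+s+x).
\]
We will show that $d\ge0$ on $x\ge x_0$ for all time, which gives $\sigma_\theta\le ct+C_\theta$.

For $\delta\le1$, consider $\pi(t,x)\coloneqq\delta t^{-3/2}\e^{-\lambda x}\underline z(t,x-a)$.
On $x\ge a-1$ we have
\[
|F(U)-F(U-\pi)|\le C(U+|\pi|)^\gamma|\pi|\le C\e^{-\gamma\lambda a}\,\delta t^{-3/2}\e^{-\lambda x}\e^{-\eps(x-a)}.
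\]
Also $(\partial_t-\cL-\frac3{2t})\underline z\le-\kappa\e^{-\eps x}$.
We can therefore fix $a\ge x_0+2$ such that $U-\pi$ is a supersolution on $x\ge a-1$ in the frame $ct$, for large $t$.

Let $Z_t$ be the compound Poisson process with rate $\mu$ and jump law $J$.
By \eqref{eq:double}, either $c>0$ or $J(\R_-)>0$.
So there are $T,R>0$ such that
\begin{equation}\label{eq:reach}
\mathbb P\big[x+ct'-Z_{t'}\in[a,a+R]\big]\ge\kappa\quad\text{for }t'\in[T,2T],\ x\in[x_0-1,x_0].
\end{equation}
Fix a large $t_0$, so that $\underline z\ge\frac18$ on $[t_0,\infty)\times[0,R]$.
Then fix $\delta$ so small that $\pi(t_0,\cdot)\le U$ on $[a-2,\infty)$.

Suppose that $d\ge0$ on $[0,t]\times[x_0,\infty)$.
Comparison with $U-\pi(t_0+\cdot,\cdot)$ and \eqref{eq:rear} give
\[
d(t,\cdot)\ge\kappa(1+t)^{-3/2}\ \text{ on }[a,a+R],\qquad d(t,x)\ge-\e^{-rt/2-\lambda(x+s)}\ \text{ on }\R.
\]
Now $d$ solves $\partial_td=c\,\partial_xd+\mu(J*d-d)+qd$ with $|q|\le\|f'\|_\infty$.
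By the Feynman--Kac formula and \eqref{eq:reach},
\[
d(t+t',x)\ge\kappa(1+t)^{-3/2}-C\e^{-rt/2-\lambda s}\quad\text{for }t'\in[T,2T],\ x\in[x_0-1,x_0].
\]
The constants do not depend on $s$ or $t$.
Take $s$ so large that the right side is positive for all $t\ge0$, and that $d\ge0$ on $[0,T]\times[x_0-1,x_0]$.
Comparison on $x\ge x_0$ and induction over $t=0,T,2T,\dots$ now give $d\ge0$ on $[0,\infty)\times[x_0,\infty)$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
We have proved (ii) and the sufficiency in (i).
For the rest, we use a result of Yagisita \cite[Theorem~5 and Section~4]{Yag}.
Let $\Psi\colon\R\to[0,1]$ be nonincreasing, right-continuous, and not identically $0$ or $1$.
If $(S_1\Psi)(\cdot+c)\le\Psi$, then a front of speed $c$ exists.
Right-continuity is no restriction, because the inequality passes to right limits.

Suppose that \eqref{eq:law} holds.
Let $w$ be a subsequential limit of $u(n+t,m_\alpha(n)+x)$.
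For all $t\in\R$, we have $w(t,ct-C)\ge\frac12\ge w(t,ct+C)$.
Thus Yagisita's result applies to $\Psi\coloneqq\inf_tw(t,ct+\cdot)$.
This proves (iii).
Together, (ii) and (iii) give the necessity in (i).

Finally, assume \eqref{eq:KPP}.
Then $\Psi=\min\{1,\e^{-\lambda x}\}$ is a supersolution in the frame $ct$, so a front exists.
Any front satisfies $\cL V=-\e^{\lambda x}F(U)\ge0$.
Test this against $\chi(x/R)$, where $\chi\ge0$ is a smooth bump with $\chi(0)=1$.
If $V$ is bounded, the left side is $\cO(1/R)$, so $F(U)=0$ almost everywhere.
This contradicts $F(1)=-r$.
\end{proof}

\section{Lattice kernels}\label{sec:lattice}

\subsection{The equation}

Fix $\rho\in(0,1)$, and let
\[
\mu J\coloneqq\rho\delta_1+\rho^{-1}\delta_{-1},\qquad\mu=\rho+\rho^{-1},\qquad r\coloneqq\mu-2.
\]
Then $c_*=0$ and $\lambda_*=\log(1/\rho)$.
The solution depends only on $n=\lfloor x\rfloor$, so we work on $\Z$.

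Let $T(s)\coloneqq\rho s+(1-\rho)(2s-1)_+^3$.
This is a convex diffeomorphism of $[0,\infty)$ with $T'\ge\rho$, $T(1)=1$, and $T'(1)>1$.
Put
\[
f_0(s)\coloneqq\rho^{-1}[s-T(s)]-\rho[T^{-1}(s)-s].
\]
On $(0,1)$ we have $f_0\ge(1-\rho)[T^{-1}(s)-s]>0$.
Also $f_0(s)=rs$ for $s\le\rho/2$, and $f_0'(1)<0$.
Every orbit $(T^n(s))_{n\in\Z}$ in $(0,1)$ is a steep front for $f_0$.
(Building lattice equations from one-dimensional maps is a known device for discrete kinks \cite{BOP}.)
We now perturb all these orbits but one.
Let
\[
a\coloneqq\rho/4,\qquad\phi(s)\coloneqq r(s-\rho a)_+^2(a-s)_+^2.
\]
Both reactions $f_0\pm\phi$ are $C^{1,1}$ and satisfy (F2).
Both have the steep front $U_n\coloneqq T^n(a)$.

\begin{proposition}\label{prop:lattice}
If $f=f_0+\phi$, then $\sigma_\theta=\cO_\theta(1)$.
If $f=f_0-\phi$, then $\sigma_\theta(t)=-\log t/\log\tau+\cO_\theta(1)$, where $\tau>1/\rho$ is the unique solution of
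\begin{equation}\label{eq:tau}
\Sigma(\rho,\tau)\coloneqq(1-\rho)\sum_{i\ge1}\rho^{-i}\big[(1-\tau^{-i})^{-1/2}-1\big]=1.
\end{equation}
\end{proposition}

Note that $\Sigma$ decreases from $\infty$ to $0$ as $\tau$ runs over $(1/\rho,\infty)$.
The proposition yields the coefficient $0$ and every coefficient $\alpha\in(\frac12,1)$.
To see the latter, write $(1-s)^{-1/2}=1+\sum_{k\ge1}b_ks^k$.
Then
\[
\Sigma(\rho,\rho^{-1/\alpha})=\sum_{k\ge1}b_k\frac{1-\rho}{\rho^{1-k/\alpha}-1}.
\]
This is continuous in $\rho$ and tends to $0$ as $\rho\to0$.
By Fatou's lemma, its lower limit as $\rho\to1$ is at least
\[
\sum_{k\ge1}\frac{b_k}{k/\alpha-1}>\sum_{k\ge1}\frac{b_k}{2k-1}=1,
\]
where the last sum is the Taylor series of $1-\sqrt{1-s}$ at $s=1$.
So $\tau=\rho^{-1/\alpha}$ for some $\rho$, that is, $1/\log\tau=\alpha/\lambda_*$.

The first claim of the proposition is quick.
Take $s\in(\rho a,a)$ and $0<\eta\le\phi(s)/s$.
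The sequence equal to $T^n(s)$ for $n\le0$ and to $s\rho^n(1-\eta n)_+$ for $n\ge0$ is a stationary subsolution for $f_0+\phi$.
So $\sigma_\theta$ is bounded below, and it is bounded above by Theorem~\ref{thm:reg}(ii).
From now on, $f=f_0-\phi$.

\subsection{The flux}

Where $u_n\le\rho a$, the substitution $u_n=a\rho^nv_n$ turns the equation into
\[
\dot v_n=v_{n+1}+v_{n-1}-2v_n.
\]
Let $v$ solve this for $n\ge1$, with zero initial data and a positive nonincreasing boundary value $v_0=B(t)$.
By reflection, the associated walk started from $1$ avoids $0$ up to time $t$ with probability
\[
\Xi(t)=\frac1\pi\int_0^\pi(1+\cos\vartheta)\e^{-2t(1-\cos\vartheta)}\,\dd\vartheta.
\]
This function is log-convex.
By Laplace's method, $\Xi$ and $\Xi'$ agree with $(\pi t)^{-1/2}$ and its derivative up to factors $1+\cO(1/t)$.
Hence, for $s/t$ bounded away from $1$,
\begin{equation}\label{eq:ratio}
\frac{\Xi(t-s)}{\Xi(t)}-1=\big[(1-s/t)^{-1/2}-1\big]\big[1+\cO(1/t)\big].
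\end{equation}
Integrating by parts in $v_1(t)=-\int_0^t\Xi'(t-s)B(s)\,\dd s$, we find
\begin{equation}\label{eq:flux}
\frac{v_1-B}B=\Xi(t)[E(t)-1],\qquad E(t)\coloneqq\frac1{B(t)}\int_0^t\Big[\frac{\Xi(t-s)}{\Xi(t)}-1\Big]\,|\dd B(s)|.
\end{equation}

For either sign, define times by $t_0=0$, $t_1=1$, and
\begin{equation}\label{eq:times}
t_{k+1}=\Big(\tau\pm\frac{\tau-\rho^{-1}}{2k^2}\Big)t_k.
\end{equation}
Then $t_k\asymp\tau^k$.
If $B=\rho^k$ on $[t_k,t_{k+1})$, then
\begin{equation}\label{eq:Ek}
E(t_k^-)=(1-\rho)\sum_{i=1}^{k-1}\rho^{-i}\Big[\frac{\Xi(t_k-t_{k-i})}{\Xi(t_k)}-1\Big].
\end{equation}
We compare this with \eqref{eq:tau}, using \eqref{eq:ratio}.
All the ratios $t_{k-i}/t_k$ lie on the same side of $\tau^{-i}$, and for $i=1$ the difference is of order $k^{-2}$.
The truncation of the series and the error in \eqref{eq:ratio} are exponentially small in $k$.
So for large $k$,
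\begin{equation}\label{eq:margin}
\pm[1-E(t_k^-)]\ge\kappa k^{-2}.
\end{equation}

\subsection{A lower bound}

Take the lower sign in \eqref{eq:times}, with the step function $B$ above.
By log-convexity, $E$ is nonincreasing between jumps.
So \eqref{eq:margin} gives $v_1\ge B$ for all large $t$.
Now change the initial data of $v$ to $M\one_{n=1}$.
This adds at least $M\e^{-2t}$ to $v_1$.
For large $M\ge1$, we thus have $v_1\ge B$ for all $t\ge0$.

Fix an integer $l$ with $\rho^lM\le1$.
For $t\in[t_k,t_{k+1})$, set
\[
\underline u_n\coloneqq U_{n+k+l}\quad(n\le0),\qquad\underline u_n\coloneqq a\rho^{n+l}v_n\quad(n\ge0).
\]
Between the times $t_k$, this is a solution at every $n\ne0$.
It is a subsolution at $n=0$ because $\underline u_1\ge U_{1+k+l}$.
Its jumps are downward, and initially it is at most $\one_{n\le1}$.
Hence $\sigma_\theta(t)\ge-k-C_\theta$ on $[t_k,t_{k+1})$, as required.

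\subsection{An upper bound}

Take the upper sign in \eqref{eq:times}.
A supersolution cannot jump down, so we replace the steps by ramps.
For each $k$ beyond a large $k_0$, let $y(t)$ increase linearly on $[t_k,t_k+t_k^{9/10}]$ from $k-1-3t_{k-1}^{-1/6}$ to $k-3t_k^{-1/6}$.
Extend $y$ continuously by constants elsewhere.
Let $B\coloneqq\rho^y$, let $v$ have zero initial data, and put $d(t)\coloneqq\operatorname{dist}(y(t),\Z)$.
We claim that for large $t$,
\begin{equation}\label{eq:fluxbound}
\frac{v_1-B}B\le
\begin{cases}
Ct^{-9/20}&\text{always},\\
-\kappa t^{-1/2}(\log t)^{-2}&\text{if }d<2t^{-1/6}.
\end{cases}
\end{equation}
Indeed, the latest ramp contributes at most $Ct^{-9/10}t^{9/20}$ to $\Xi E$, and the earlier ones contribute $\cO(t^{-1/2})$.
If $d<2t^{-1/6}$, then $0\le t-t_k\le Ct_k^{11/15}$ for some $k$.
The current ramp then contributes only $\cO(t^{-1/30})$ to $E$.
The contribution of ramp $k-i$ is the $i$th term of \eqref{eq:Ek} times $1+\cO(t_{k-i}^{-1/10})$, and that term is $\cO((\rho\tau)^{-i})$.
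So $E(t)$ exceeds the sum \eqref{eq:Ek} by at most $C\e^{-\kappa k}$.
Now \eqref{eq:flux} and \eqref{eq:margin} prove the claim.

Let $\bar u_n\coloneqq a\rho^nv_n$ for $n\ge0$.
This is an exact solution at all $n\ge1$.
To the left, we follow a slightly bent orbit of $T$, with a kink at the site where $\phi$ acts.
Put
\[
N\coloneqq(\log t)^2,\qquad n_*\coloneqq-\lfloor y\rfloor,\qquad\beta\coloneqq t^{-2/5}\min\{(t^{1/6}d-1)_+,1\},
\]
and for $n\le0$ define
\[
\psi_n\coloneqq t^{-2/3}(N+n)_+-\beta\one_{n>n_*},\qquad\bar u_{n-1}\coloneqq T^{-1}(\e^{\psi_n}\bar u_n).
\]
Since $n_*$ changes only when $\beta=0$, these functions are locally Lipschitz in $t$.
We record three facts, valid for large $t$.

First, $|n_*|\le C\log t$.
For $n_*\le n\le0$, the recursion stays in the linear range of $T$, and
\begin{equation}\label{eq:linearzone}
\bar u_n=a\rho^{y+n}\big[1+\cO(t^{-2/5}\log t)\big].
\end{equation}
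If $\beta>0$, then $d>t^{-1/6}$, so $\bar u_{n_*}$ lies in $(\rho a,a)$ at distance at least $\kappa t^{-1/6}$ from the endpoints.
Hence $\phi(\bar u_{n_*})\ge\kappa t^{-1/3}\ge\beta\bar u_{n_*}$.

Second, $\psi_n\ge0$ for $n\le n_*$, and the iterates of $T^{-1}$ approach $1$ geometrically.
So $1-\bar u_n\le\e^{-\kappa N}$ at $n=-\lceil N/2\rceil$.
The next factor $\e^{\psi_n}$ carries the sequence above $1$, where it stays.
Thus $\bar u_n\ge1$ for $n\le-N$, and we need not check the equation at these sites.

Third, convexity gives $T(s)\le sT'(s)$.
So for $n\le0$,
\[
|\partial_t\log\bar u_n|\le|\dot B/B|+\sum_{i\le0}|\dot\psi_i|\le Ct^{-9/10}.
\]

Now let
\[
R_n\coloneqq\rho[\bar u_{n-1}-T^{-1}(\bar u_n)]+\rho^{-1}[\bar u_{n+1}-T(\bar u_n)]-\phi(\bar u_n)
\]
be the right side of the equation.
For $-N\le n\le-1$, we have
\[
R_n\le(\e^{\psi_n}+\e^{-\psi_{n+1}}-2)\bar u_n-\phi(\bar u_n).
\]
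Here we use $T'\ge\rho$ for a nonnegative $\psi$, and the linearity of $T$ for a negative one.
Since $\psi_n-\psi_{n+1}=-t^{-2/3}+\beta\one_{n=n_*}$ and $\psi_n^2\le t^{-4/5}$, the first fact gives $R_n\le-\frac12t^{-2/3}\bar u_n$.
At $n=0$,
\[
R_0/\bar u_0=\exp(t^{-2/3}N-\beta)-1+\frac{v_1-B}B\le-t^{-2/3}.
\]
This follows from \eqref{eq:fluxbound}, because $\beta=t^{-2/5}$ when $d\ge2t^{-1/6}$.
By the third fact, $\partial_t\bar u_n\ge R_n$ wherever $\bar u_n<1$.

So $\bar u$ lies above a translate of $u$.
By \eqref{eq:linearzone}, $\sigma_\theta\le-y+C_\theta$, and $y=\log t/\log\tau+\cO(1)$.
This completes the proof of Proposition~\ref{prop:lattice}.\qed

\section{Smooth kernels}\label{sec:smooth}

\subsection{The equation}

We choose a stationary front with a jump and read off the reaction from it.
Discontinuous stationary fronts, and fractional power laws for nearby slow fronts, are familiar in bistable nonlocal equations \cite{BFRW,AFSS}.

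Let $K$ be smooth, even, supported in $[-1,1]$, and positive on $(-1,1)$.
Let $\mu J$ have density $j(y)\coloneqq\e^{-y}K(y)$.
For $U_0(x)\coloneqq(1+\e^x)^{-1}$ and $s=U_0(x)$, we compute
\begin{equation}\label{eq:logistic}
\mu U_0-j*U_0=s(1-s)\int\frac{1-\e^y}{1+s(\e^y-1)}\,j(y)\,\dd y.
\end{equation}
The integral increases with $s$, starting from $r\coloneqq\int(\cosh y-1)K(y)\,\dd y>0$.

We modify $U_0$ inside $(-\frac12,\frac12)$ to obtain a function $U$ that is smooth with $U'<0$ away from $0$, and such that near $0$,
\[
U(x)=b+\sqrt{-x}\quad(x<0),\qquad U(x)=a-\sqrt x\quad(x\ge0).
\]
Here $\Delta\coloneqq b-a>0$.
We also allow $U=U_0$, with $a=b=\frac12$ and $\Delta=0$.
Let $P\coloneqq-\dd U$, a probability measure with an atom $\Delta$ at $0$ and density $p\coloneqq-U'$ elsewhere.
Put
\[
W\coloneqq j*U,\qquad\omega\coloneqq-W'=j*P.
\]
These functions are smooth, and $\omega\asymp\e^{-|x|}$.
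Define $h$ by $h(U)=W$ and $h=W(0)$ on $[a,b]$, and let $f(s)\coloneqq\mu s-h(s)$.
The equation becomes
\[
\partial_tu=j*u-h(u).
\]
The function $h$ is $C^{1,1}$, and strictly increasing outside $[a,b]$.
Near $0$ and $1$, $f$ is given by \eqref{eq:logistic}, so $f'(0)=r$ and $f'(1)<0$.
If $\|U-U_0\|_\infty$ is small, then $f>0$ on $(0,1)$, which we assume.
We have $c_*=0$, $\lambda_*=1$, and $D=\frac12\int y^2K$.

\begin{proposition}\label{prop:smooth}
Suppose that $\alpha\in(0,\frac12]$ satisfies
\begin{equation}\label{eq:alpha}
\frac1\alpha\left[\frac{\Gamma(1-\alpha)}{\Gamma(\frac12-\alpha)}\right]^2=\frac{8\Delta^3\omega(0)}{9D},
\end{equation}
where $1/\Gamma(0)=0$.
Then $\sigma_\theta(t)=-\alpha\log t+\cO_\theta(1)$.
\end{proposition}

The choice $\Delta=0$ gives $\alpha=\frac12$.
To reach a given $\alpha\in(0,\frac12)$, fix a kernel $K_0$ as above.
Consider $K=K_0+K_1$, where $K_1\ge0$ is an even bump with $\int K_1\le1$.
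Adding $K_1$ increases \eqref{eq:logistic} and keeps $\mu$ bounded, so the smallness required of $U-U_0$ is uniform in $K_1$.
First take $\Delta$ so small that the right side of \eqref{eq:alpha} is less than the left side when $K_1=0$.
Since $\omega(0)\ge\Delta K(0)$, a tall narrow bump $K_1$ reverses the inequality.
So \eqref{eq:alpha} holds for an intermediate multiple of that bump.
Proposition~\ref{prop:smooth} therefore completes the proof of Theorem~\ref{thm:range}.

We construct a supersolution (upper signs) and a subsolution (lower signs) together.
All estimates are for large $t$.

\subsection{The leading edge}

Let $\Phi(\xi)$ be the multiple of $\int_0^\infty s^{-2\alpha}\e^{-(\xi+s)^2/4}\,\dd s$ with $\Phi(0)=1$, or $\e^{-\xi^2/4}$ if $\alpha=\frac12$.
This is the profile of a self-similar solution of the heat equation.
It is positive, has Gaussian decay at $+\infty$, and satisfies
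\[
\cB_\alpha\Phi=0,\qquad\Phi'(0)=-\frac{\Gamma(1-\alpha)}{\Gamma(\frac12-\alpha)}\in(-1,0].
\]
Fix $A>1$ so large that
\[
\cB_{\alpha+1/10}(A\Phi-\e^{-\xi})=\tfrac A{10}\Phi+\big(\tfrac\xi2-\alpha-\tfrac{11}{10}\big)\e^{-\xi}\succ0.
\]
Define
\[
g\coloneqq\Phi\mp t^{-1/10}(A\Phi-\e^{-\xi}),\qquad g_0(t)\coloneqq g(t,0),\qquad z\coloneqq g/g_0.
\]
We use the frame $m(t)\coloneqq\log(t^{-\alpha}g_0)$, for which $\nu=\alpha/t-\dot g_0/g_0\sim\alpha/t$.
Note that $g_0\cM_\nu z=(\partial_t-\cL-\alpha/t+\nu\partial_x)g$.
By \eqref{eq:ss} and the sign of $\dot g_0$,
\begin{equation}\label{eq:signs}
\pm\cM_\nu z\ge0\quad\text{on }x\ge0,\qquad\pm(\alpha/t-\nu)\ge0.
\end{equation}
Set $M\coloneqq\sqrt{8\Delta^3/(9\omega(0))}$.
By \eqref{eq:alpha},
\begin{equation}\label{eq:slope}
\partial_xz(t,0)=-M\sqrt{\frac\alpha t}\,\frac{\omega(0)}D\mp\delta(t),\qquad
\delta(t)\coloneqq\frac{1+\Phi'(0)}{g_0\sqrt D}\,t^{-3/5}>0.
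\end{equation}

\subsection{Correctors}

A small displacement $\eta(x)$ of the front is governed by the operator
\[
\cP\eta(x)\coloneqq\int j(x-y)[\eta(y)-\eta(x)]\,P(\dd y)=j*(\eta P)-\omega\eta.
\]
Let $\zeta$ be smooth, equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$.
We prove the following lemma in the appendix.

\begin{lemma}\label{lem:linear}
There is $\eps\in(0,\frac12)$ with the following property.
Given $q\in C_c^\infty(\R)$, let $\beta\coloneqq D^{-1}\int q\,\e^{2x}P(\dd x)$.
Then $\cP\eta=q$ has a smooth solution such that $\eta-\beta x\zeta$ and its derivative are $\cO(\e^{-\eps x_+})$ on $\R$.
\end{lemma}

Let $\eta$ be the solution for $q=j$.
Its slope is $\beta=\omega(0)/D$, because $j(x)\e^{2x}=j(-x)$.

We need a second corrector to make the barriers strict.
Let $Q_0\coloneqq\zeta\e^{-\eps x}-(1-\zeta)\e^{-x}$.
Then $\cP Q_0\to\int(\e^{-2y}-\e^{-y})K>0$ at $-\infty$, and $\e^{(1+\eps)x}\cP Q_0\to\int(\e^{\eps y}-1)K>0$ at $+\infty$.
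Add to $Q_0$ the solution given by the lemma for a large bump $q\ge0$, and divide by its slope.
We obtain $Q$ with
\begin{equation}\label{eq:Q}
\cP Q\ge\kappa\e^{-(1+\eps)x_+},\qquad Q=x\zeta-(1-\zeta)\e^{-x}+\cO(\e^{-\eps x_+}),
\end{equation}
where the expansion may be differentiated once.

Let $R\coloneqq z-1-x\,\partial_xz(t,0)$, and define the displacement
\[
\phi\coloneqq\zeta R-M\sqrt{\alpha/t}\;\eta\mp\delta Q.
\]
Then
\begin{equation}\label{eq:Pphi}
\cP\phi=\cP(\zeta R)-M\sqrt{\alpha/t}\;j\mp\delta\,\cP Q.
\end{equation}
For $x\ge0$ we have $|\partial_xR|\le Cx/t$.
On compact sets, $\phi$ and $\partial_x\phi$ are $\cO(t^{-1/2})$, and $\partial_t\phi=\cO(t^{-3/2})$.
By \eqref{eq:slope}, the linear terms cancel on the right:
\begin{equation}\label{eq:match}
\phi=z-1+\cO(t^{-1/2}\e^{-\eps x})\quad\text{for }x\ge1.
\end{equation}

\subsection{The layer}

Let $\vartheta$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.
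A dot will denote the time derivative at a fixed point of the original frame, that is, $\partial_t+\nu\partial_x$.
Let $y\coloneqq x-\vartheta(x/2)\phi$, so that $\dot y=\nu+\cO(t^{-3/2})>0$.
At each point of the original frame, let $\hat u$ solve
\[
\dot{\hat u}=W(y)-h(\hat u),
\]
starting from the value $1$ at a fixed large time.

\begin{lemma}\label{lem:layer}
For $1\le|x|\le2$, both $\hat u-U(y)$ and $\dot{\hat u}$ are $\cO(t^{-5/8})$.
Moreover,
\[
j*\big[\vartheta\,(\hat u-U(y))\big]=M\sqrt\nu\,j+\cO(t^{-5/8}).
\]
\end{lemma}

\begin{proof}
The forcing $W(y)$ decreases in time and is less than $h(1)$.
Hence $\dot{\hat u}\le0$, and so $\hat u\ge U(y)$.
Integrating the equation over $[t-L,t]$, with $L\le\sqrt t$, gives
\begin{equation}\label{eq:window}
0\le h(\hat u)-W(y)\le\frac{CL}t+\frac{\hat u(t-L)-\hat u(t)}L.
\end{equation}
With $L=\sqrt t$, we obtain $\hat u\le U(y-C_1t^{-1/2})$ for $|x|\le3$.

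Suppose that $|x|\le2$ and $|y|\ge2C_1t^{-1/2}$, and take $L=t^{3/8}$.
Since $U$ is $\frac12$-H\"older on each side of $0$, the bounds just proved give $\hat u(t-L)-\hat u(t)\le Ct^{-1/4}$.
Then \eqref{eq:window} yields $|\dot{\hat u}|\le Ct^{-5/8}$ and $U(y)\le\hat u\le U(y-Ct^{-5/8})$.
This proves the first claim.
It also shows that $\hat u-U(y)$ has integral $\cO(t^{-5/8})$ over this region.

Now suppose that $|y|<2C_1t^{-1/2}$.
If $y<0$, then $b\le U(y)\le\hat u\le b+Ct^{-1/4}$.
If $y>0$, let $t_*=t-\cO(\sqrt t)$ be the time at which $y$ vanished, so that $b\le\hat u(t_*)\le b+Ct^{-1/4}$.
We have $\dot{\hat u}\le W(y)-W(0)$ when $\hat u\ge a$, and the reverse inequality when $\hat u\le b$.
Also $\hat u\ge U(y)\ge a-Ct^{-1/4}$, and
\[
\int_{t_*}^t[W(0)-W(y(s))]\,\dd s=\frac{\omega(0)y^2}{2\nu}+\cO(t^{-1/2}).
\]
Therefore
\[
\hat u-U(y)=\one_{y>0}\Big(\Delta-\frac{\omega(0)y^2}{2\nu}\Big)_++\cO(t^{-1/4})\quad\text{for }0<|y|<2C_1t^{-1/2}.
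\]
We may take $C_1$ so large that this window contains the support of the main term.
The integral over the window is then $M\sqrt\nu+\cO(t^{-3/4})$.
Since the window lies in $|x|\le Ct^{-1/2}$ and $j$ is Lipschitz, the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
In the frame $m$, define
\[
w\coloneqq\vartheta\hat u+(1-\vartheta)(U+p\phi).
\]
For bounded $x'$, the equation $y=x'$ has the solution $x=x'+\phi(t,x')+\cO(1/t)$ whenever that solution lies in $[-2,2]$.
Since $U(y)=P((y,\infty))$, Fubini's theorem gives
\[
j*[\vartheta\,(U(y)-U)]=j*(\vartheta\phi P)+\cO(1/t).
\]
By Lemma~\ref{lem:layer},
\begin{equation}\label{eq:jw}
j*w=W+j*(\phi P)+M\sqrt\nu\,j+\cO(t^{-5/8})\one_{|x|\le3}.
\end{equation}
For $|x|\ge1$ we have $h'(U)p=\omega$, so
\begin{equation}\label{eq:hw}
h(U+p\phi)=W+\omega\phi+\cO(p^2\phi^2).
\end{equation}

First let $x\le3$.
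We claim that $\dot w+h(w)=W+\omega\phi+\cO(t^{-5/8})$.
On $[-1,1]$, the left side equals $W(x-\phi)$.
Elsewhere, the claim follows from \eqref{eq:hw} and Lemma~\ref{lem:layer}, because $p\phi=\cO(t^{-1/2})$ and the time derivative of $U+p\phi$ is $\cO(1/t)$.
Now \eqref{eq:Pphi} and \eqref{eq:jw} give
\[
\cN w=\pm\delta\,\cP Q+M\big(\sqrt{\alpha/t}-\sqrt\nu\big)j+\cO(t^{-5/8}).
\]

Next let $x>3$.
By the construction of $\phi$, the function $\e^xw-z$ and its $x$-derivative are $\cO(\e^{-\eps x})$, and its $t$-derivative is $\cO(\e^{-\eps x}/t)$.
Also $|\phi|\le Cx/\sqrt t$, and $\e^x\cP(\zeta R)=\cL z+\cO(x\e^{-x}/t)$.
Hence
\[
\cN w=\pm\delta\,\cP Q+\e^{-x}\cM_\nu z+\cO\big(t^{-1}\e^{-(1+\eps)x}\big).
\]

Since $\delta\asymp t^{-3/5}$ dominates $t^{-5/8}$, \eqref{eq:signs} and \eqref{eq:Q} show that $\pm\cN w\ge0$ in both regions.

It remains to compare with the step.
For $x\le-2$, we have $w=U\pm\delta\e^{-x}p+\cO(t^{-1/2}\e^x)$, and $\e^{-x}p\to1$ at $-\infty$.
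So the supersolution exceeds $1$ on a left ray, while the subsolution is at most $1$ everywhere.
The supersolution is nonnegative: on the right, $w\ge p(1+\phi)$ and $z\ge t^{-1/10}\e^{-\xi}$, so \eqref{eq:match} applies.
The subsolution is negative on a right ray, where the term $-t^{-1/10}\e^{-\xi}$ dominates.
Thus the two barriers enclose translates of $u$.
Both are $\cO(\e^{-x})$, and both tend to $U(2)>0$ at $x=2$.
Since $m=-\alpha\log t+o(1)$, Lemma~\ref{lem:levels} completes the proof.
\end{proof}

\section{Irregular equations}\label{sec:irreg}

The doubly exponential scales in the following argument go back to \cite{Bmin}.

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
We may take $\mu=1$, so that $\partial_tu=J*u-h(u)$ with $h(s)\asymp s^p$.
The initial step is a stationary supersolution.
Hence $u$ is nonincreasing in $t$ and vanishes for $x\ge0$.
Let $n\coloneqq\lfloor\log_p\log t\rfloor$ and $L\coloneqq-\log u$.
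Since $G(1)=1$, we have $\Lambda(n)\le\Lambda(n+1)\le\Lambda(n)+1$.

We begin with the lower bound.
From $\partial_tu\ge-Cu^p$, we get $L(t,-1)\le C\log t\le Cp^n$.
From $\partial_tu\le0$, we get $Cu(t,x-y)^p\ge G(y)u(t,x)$, that is,
\[
pL(t,x-y)\le L(t,x)+\log\frac1{G(y)}+C.
\]
Start from $x=-1$ and apply this with the steps $y_n,\dots,y_1$ of a nearly optimal sequence for $\Lambda(n)$.
We find $L(t,-\Lambda(n)-2)\le C$.
Lemma~\ref{lem:levels}, whose proof does not use regularity, gives $\sigma_\theta\ge-\Lambda(n)-C_\theta$.

For the upper bound, suppose that $u(t,x_0)\ge\theta$.
Let $t_k\coloneqq t-kt/n$.
We construct points $x_k=x_{k-1}+y_k$, and write $L_k\coloneqq L(t_k,x_k)$.
Integrating the equation over $[t_k,t_{k-1}]$ at $x_{k-1}$ gives
\[
\kappa\e^{-pL_{k-1}}\le J*u(t_k,x_{k-1})+n/t.
\]
As long as $pL_{k-1}\le\frac12\log t$, the last term can be absorbed on the left.
Let
\[
M\coloneqq\sup_{0<y\le1}G(y)\,u(t_k,x_{k-1}+y).
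\]
By monotonicity, the jumps $-y$ for which $u(t_k,x_{k-1}+y)>s$ have $J$-measure at most $M/s$.
Hence
\[
\kappa\e^{-pL_{k-1}}\le\int_0^1\min\{1,M/s\}\,\dd s=M\log(\e/M).
\]
Choosing $y_k$ to achieve at least $M/2$, we obtain
\begin{equation}\label{eq:recursion}
L_k+\log\frac1{G(y_k)}\le pL_{k-1}+C\log(2+L_{k-1}).
\end{equation}
In particular, $L_k$ grows at most geometrically, so the last term is at most $C_\theta k$.
Dividing \eqref{eq:recursion} by $p^k$ and summing gives
\[
p^{-k}L_k+\sum_{i=1}^kp^{-i}\log\frac1{G(y_i)}\le C_\theta.
\]
Fix an integer $l$ with $p^l\ge2C_\theta$.
The condition $pL_{k-1}\le\frac12\log t$ then holds inductively for $k\le n-l$.
Moreover, $l$ ones followed by $y_1,\dots,y_{n-l}$ form an admissible sequence for $\Lambda(n)$.
Since $L_{n-l}<\infty$, we have $x_{n-l}<0$.
Therefore $x_0<-\sum y_k\le-\Lambda(n)+l$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
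The measure $\e^{2x}j(x-y)P(\dd x)P(\dd y)=K(x-y)\e^{x+y}P(\dd x)P(\dd y)$ is symmetric.
Suppose that $\chi$ is bounded on $\R_-$ and that $\chi'$ has a limit at $+\infty$.
Then, as $X\to\infty$,
\begin{equation}\label{eq:Green}\tag{A.1}
\int_{x<X}\cP\chi\,\e^{2x}P(\dd x)=\iint_{x<X\le y}K(x-y)[\chi(y)-\chi(x)]\e^{x+y}P(\dd x)P(\dd y)\to D\chi'(+\infty).
\end{equation}
Let $\tilde q\coloneqq q-\beta\cP(x\zeta)$.
This function and its derivatives are $\cO(\e^{-2|x|})$, and $\int\tilde q\,\e^{2x}P(\dd x)=0$ by \eqref{eq:Green}.
It remains to solve $\cP\chi=\tilde q$.

Write $\cP=\omega(\Pi-1)$, where $\Pi$ is a Markov kernel.
We use the splitting method \cite{Num}.
Let $\varrho$ be the uniform law on $[0,\frac14]$.
Let $s\ge0$ be a smooth bump supported in $[-\frac14,\frac14]$ with $s(0)>0$.
If $s$ is small enough, then $\Pi_0\coloneqq\Pi-s\otimes\varrho\ge\frac12\Pi$.
Put $\mathcal G\coloneqq\sum_{n\ge0}\Pi_0^n$.
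Since $s=1-\Pi_01$, we have $\mathcal Gs\le1$.
The function $\Pi^ns$ is continuous and positive on $(-n,n)$.
So $\mathcal G\one_I$ is bounded for every compact $I$.

Next, let $\psi\coloneqq\e^{-|x|/2}$.
The ratio $\Pi\psi/\psi$ tends to $\int\e^{y/2}K/\int K$ at $+\infty$, and to $\int\e^{5y/2}K/\int\e^{2y}K$ at $-\infty$.
Both limits exceed $1$.
Hence $\kappa\psi\le(\Pi_0-1)\psi+C\one_I$ for some compact $I$.
Summing the iterates shows that $\mathcal G\psi$ is bounded.

Therefore $\chi\coloneqq-\mathcal G(\tilde q/\omega)$ is bounded, and
\[
\cP\chi=\tilde q+\varrho(\chi)\,\omega s.
\]
Since $j$ is smooth, this equation shows that all derivatives of $\chi$ are bounded.
It also shows that $\cL(\zeta\chi)$ and its derivatives are $\cO(\e^{-|x|})$.
Under the two-sided Laplace transform, $\cL$ acts by the symbol $\int(\e^{-ky}-1)K(y)\,\dd y$.
In a thin strip $|\operatorname{Re}k|\le\eps$, this symbol tends to $-\int K$ at infinity, and its only zero is a double zero at $0$.
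Move the inversion contour for $\zeta\chi$ from $\operatorname{Re}k=\eps$ to $\operatorname{Re}k=-\eps$.
We find $\chi=A_1x+A_0+\cO(\e^{-\eps x})$ at $+\infty$, and this expansion may be differentiated.
Boundedness gives $A_1=0$.
Now \eqref{eq:Green} forces $\varrho(\chi)=0$.
Thus $\eta\coloneqq\beta x\zeta+\chi-A_0$ has the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABR} L.~Addario-Berry and B.~Reed, \emph{Minima in branching random walks}, Ann. Probab. \textbf{37} (2009), 1044--1079.

\bibitem{Aid} E.~A\"{\i}d\'ekon, \emph{Convergence in law of the minimum of a branching random walk}, Ann. Probab. \textbf{41} (2013), 1362--1426.

\bibitem{AGX} M.~Alfaro, T.~Giletti, and D.~Xiao, \emph{The Bramson correction in the Fisher--KPP equation: from delay to advance}, arXiv:2410.07715.

\bibitem{AHR} J.~An, C.~Henderson, and L.~Ryzhik, \emph{Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu fronts}, Arch. Ration. Mech. Anal. \textbf{247} (2023).

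\bibitem{AFSS} T.~Anderson, G.~Faye, A.~Scheel, and D.~Stauffer, \emph{Pinning and unpinning in nonlocal systems}, J. Dynam. Differential Equations \textbf{28} (2016).

\bibitem{AS} M.~Avery and A.~Scheel, \emph{Universal selection of pulled fronts}, Commun. Amer. Math. Soc. \textbf{2} (2022).

\bibitem{BOP} I.~V. Barashenkov, O.~F. Oxtoby, and D.~E. Pelinovsky, \emph{Translationally invariant discrete kinks from one-dimensional maps}, Phys. Rev. E \textbf{72} (2005).

\bibitem{BFRW} P.~W. Bates, P.~C. Fife, X.~Ren, and X.~Wang, \emph{Traveling waves in a convolution model for phase transitions}, Arch. Ration. Mech. Anal. \textbf{138} (1997).

\bibitem{BFRZ} C.~Besse, G.~Faye, J.-M. Roquejoffre, and M.~Zhang, \emph{The logarithmic Bramson correction for Fisher--KPP equations on the lattice $\Z$}, arXiv:2206.04358.

\bibitem{BH} E.~Bouin and C.~Henderson, \emph{The Bramson delay in a Fisher--KPP equation with log-singular non-linearity}, arXiv:2009.00698.

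\bibitem{B78} M.~Bramson, \emph{Maximal displacement of branching Brownian motion}, Comm. Pure Appl. Math. \textbf{31} (1978), 531--581.

\bibitem{Bmin} M.~Bramson, \emph{Minimal displacement of branching random walk}, Z. Wahrsch. Verw. Gebiete \textbf{45} (1978), 89--108.

\bibitem{B83} M.~Bramson, \emph{Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. \textbf{44} (1983).

\bibitem{CC} J.~Carr and A.~Chmaj, \emph{Uniqueness of travelling waves for nonlocal monostable equations}, Proc. Amer. Math. Soc. \textbf{132} (2004).

\bibitem{CDM} J.~Coville, J.~D\'avila, and S.~Mart\'{\i}nez, \emph{Nonlocal anisotropic dispersal with monostable nonlinearity}, J. Differential Equations \textbf{244} (2008).

\bibitem{DH} F.~M. Dekking and B.~Host, \emph{Limit distributions for minimal displacement of branching random walks}, Probab. Theory Related Fields \textbf{90} (1991).

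\bibitem{Gil} T.~Giletti, \emph{Monostable pulled fronts and logarithmic drifts}, arXiv:2105.12611.

\bibitem{Graham} C.~Graham, \emph{The Bramson correction for Fisher--KPP equations with nonlocal diffusion}, arXiv:2005.04524.

\bibitem{HNRR} F.~Hamel, J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik, \emph{A short proof of the logarithmic Bramson correction in Fisher--KPP equations}, Netw. Heterog. Media \textbf{8} (2013).

\bibitem{Hu} Y.~Hu, \emph{Bramson correction and convergence to the critical wave for Fisher--KPP equations on $\Z^d$}, arXiv:2609.10143.

\bibitem{NRR} J.~Nolen, J.-M. Roquejoffre, and L.~Ryzhik, \emph{Convergence to a single wave in the Fisher--KPP equation}, Chin. Ann. Math. Ser. B \textbf{38} (2017).

\bibitem{Num} E.~Nummelin, \emph{General irreducible Markov chains and non-negative operators}, Cambridge University Press, 1984.

\bibitem{Roq} J.-M. Roquejoffre, \emph{The dynamics of front propagation in nonlocal reaction-diffusion equations}, arXiv:2204.12246.

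\bibitem{WXZ} C.-H. Wu, D.~Xiao, and M.~Zhou, \emph{On the propagation speed of the single monostable equation}, arXiv:2408.10480.

\bibitem{Yag} H.~Yagisita, \emph{Existence and nonexistence of traveling waves for a nonlocal monostable equation}, Publ. Res. Inst. Math. Sci. \textbf{45} (2009). Numbering as in arXiv:0810.3317.

\end{thebibliography}

\end{document}
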